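# Community detection by power iteration: a proof by one walk count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Zhang showed that the largest community of a symmetric stochastic block model can be found by comparing the rows of a power of the centered adjacency matrix, however many small communities are present. We give a self-contained proof of about a page. Its only probabilistic ingredients are one count of walks and Markov's inequality. The proof removes two hypotheses and lowers the factor $\log^7 n$ in the recovery condition to $\log^{3/2}n$. A standard norm bound lowers it further to $\log n$. The same count gives a short proof that vanilla SVD recovers all communities when all are large, without centering or balance.

## 1. Introduction

Let $n\ge3$ and $0\le q<p\le1$, and let $V_1,\dots,V_k$ partition $[n]$ into *clusters*. The adjacency matrix $A$ is symmetric, and its entries $A_{ij}$, $i\le j$, are independent Bernoulli variables. Their mean is $p$ if $i$ and $j$ lie in the same cluster, and $q$ otherwise. As in the analysis of [MZ], loops are allowed. Section 3 also covers the loopless model.

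Let $J$ be the all-ones matrix. Fix an integer $r\ge\ln n$, for instance $r=\lceil\ln n\rceil$, and put

$$
B=A-qJ,\qquad s=\max_a|V_a|,\qquad \lambda=(p-q)s,\qquad d=np(1-q).
$$

We write $X_i$ for the $i$-th row of a matrix $X$. To *threshold $X$ at $\Delta$* means to join $i$ and $j$ whenever $\|X_i-X_j\|_2\le\Delta$, and to output the connected components. The algorithm of [MZ] thresholds $B^r$.

### Previous results

The main theorem of Mukherjee and Zhang [MZ, Theorem 1.2] assumes

$$
p,q\le\tfrac34,\qquad \max\{p(1-p),q(1-q)\}\ge \frac{C_0\log n}{n},\qquad \lambda\ge C\sqrt d\,\log^7n .
$$

It concludes that, for suitable $r$ and $\Delta$, thresholding $B^r$ outputs the largest cluster with probability $1-O(1/n)$.

Their proof is the only one I know of. It splits the error into three parts, each with its own estimate. The hardest part is bounded entry by entry. This uses an encoding of index patterns, random partitions of the vertices, iterated Chernoff bounds, and a moment argument over the partitions. The proof also quotes a spectral norm theorem for random matrices.

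Earlier, Mukherjee, Peng and Zhang [MPZ], building on Vu [Vu], recovered the largest cluster when $\lambda\ge C\sqrt d\log n$, using a different and more involved algorithm.

For uniformly random partitions, [MZ, Theorem 1.3] shows that an SVD of $B$ recovers all clusters when $(p-q)n/k\ge C\sqrt d\log^7n$. Mao and Zhang [MaZ] obtained this for $A$ itself when $(p-q)n/k\ge C(\sqrt{np}\log^6n+\sqrt{(n/k)\log n})$. They use the entrywise inequality of [MZ] as a black box.

### What is new

The main contribution is a short proof, in Sections 2 and 3, of the following statement.

**Theorem 1.** *If $\lambda\ge200\,r^{3/2}\sqrt d$, then with probability at least $1-2/n$, thresholding $B^r$ at $\Delta=\lambda^r/(2\sqrt s)$ outputs every cluster of size $s$ exactly.*

With $r=\lceil\ln n\rceil$ this contains [MZ, Theorem 1.2], for the same algorithm and the same threshold formula. The proof quotes no concentration inequality and no theorem about random matrices.

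Section 4 reaches the condition of [MPZ] with the power algorithm. Section 5 strengthens both SVD theorems above. Section 6 shows that the entrywise lemma of [MZ] fails as stated, which explains why we estimate whole rows.

### Credit for the method

Walk counting goes back to Wigner [W] and to Füredi and Komlós [FK]. Erdős, Knowles, Yau and Yin [EKYY, Lemma 7.10] used it to bound the entries of $R^t\mathbf 1$ for a centered random matrix $R$. Such bounds were applied to block models in [EBW, MSC, CTP], and Tran and Vu [TV] prove related bounds for rows. The expansion of $B^r$ into signal and noise is from [MZ].

Lemma 2 is a vector-valued version of the estimate in [EKYY]. Applying the scalar estimate column by column, as in [CTP], loses the square root of the rank. Here that loss could be a power of $n$. Taking moments of a whole row avoids the loss and needs no additional combinatorics.

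### Notation

We write $\|X\|$ for the operator norm and $\|X\|_{\rm row}=\max_i\|X_i\|_2$. For a matrix $X$ with $n$ rows,

$$
\|XY\|_{\rm row}\le\|X\|_{\rm row}\|Y\|,\qquad \|X\|\le\sqrt n\,\|X\|_{\rm row}.
$$

We also use $\sqrt n\le2^r$.

## 2. The walk count

**Lemma 2.** *Let $4r\le d\le n$ and $\theta\ge18\sqrt{dr}$. Let $R$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, with*

$$
\mathbb ER_{ij}=0,\qquad |R_{ij}|\le1,\qquad \mathbb ER_{ij}^2\le d/n.
$$

*For every fixed matrix $M$ with $n$ rows, with probability at least $1-1/n$,*

$$
\|R^tM\|_{\rm row}\le\theta^t\|M\|_{\rm row}\qquad\text{for all }0\le t\le r. \tag{1}
$$

*Proof.* We may assume $\|M\|_{\rm row}=1$. Fix $i\in[n]$ and $1\le t\le r$. Put $m=\lceil r/t\rceil$ and $N=2mt$, so that $2r\le N\le4r\le d$. We have

$$
\|(R^tM)_i\|_2^2=\sum_{j,j'}(R^t)_{ij}(R^t)_{ij'}\langle M_j,M_{j'}\rangle,\qquad |\langle M_j,M_{j'}\rangle|\le1 .
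$$

Raise this to the $m$-th power, expand, and take expectations:

$$
\mathbb E\|(R^tM)_i\|_2^{2m}\le\sum_w|\mathbb ER_w| .
$$

Here $w$ runs over ordered lists of $2m$ walks of length $t$, all starting at $i$, in the complete graph on $[n]$ with loops. The term $R_w$ is the product of the entries of $R$ along the $N$ steps of $w$.

If some undirected edge is used exactly once, then $\mathbb ER_w=0$. Otherwise $w$ uses $h\le N/2$ distinct edges, each at least twice, and $|\mathbb ER_w|\le(d/n)^h$.

Read the $N$ steps in order. Call a step *new* if it ends at a vertex not yet seen, where $i$ counts as seen from the start. New steps use distinct edges. So their number $v$ satisfies $v\le h\le N/2$, and $|\mathbb ER_w|\le(d/n)^v$.

For a given $v$, there are at most $\binom Nv$ ways to place the new steps. Each new step has at most $n$ possible endpoints, and each other step has at most $v+1\le N$. Since $N\le d$,

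$$
\mathbb E\|(R^tM)_i\|_2^{2m}\le\sum_{v\le N/2}\binom Nv d^{\,v}N^{N-v}\le2^N(dN)^{N/2}\le(16dr)^{mt}.
$$

Markov's inequality gives

$$
\Pr\big[\|(R^tM)_i\|_2>\theta^t\big]\le(16/18^2)^{mt}\le e^{-3r}.
$$

Summing over $i$ and $t$ bounds the failure probability by $nre^{-3r}\le ne^{-2r}\le1/n$. ∎

## 3. Proof of Theorem 1

Write $B=L+R$ with $L=\mathbb EB$. The matrix $L$ is block diagonal, with one constant block of value $p-q$ for each cluster. Hence

$$
\|L\|=\lambda,\qquad\|L\|_{\rm row}=\lambda/\sqrt s.
$$

Put $\theta=20\sqrt{dr}$, so that the hypothesis reads $\lambda\ge10r\theta$.

The entries of $R$ have variance at most $p(1-q)=d/n$. Since $p-q\le p(1-q)$, we have $d\ge\lambda$, so the hypothesis forces $d\ge4r$. By Lemma 2, with probability at least $1-2/n$, inequality (1) holds for both $M=L$ and $M=I$. The rest of the proof is deterministic.

Since $R$ is symmetric, the case $M=I$ gives $\|R\|^r=\|R^r\|\le\sqrt n\,\theta^r\le(2\theta)^r$. Thus

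$$
\|R\|\le2\theta. \tag{2}
$$

Expand $(L+R)^r$ into its $2^r$ words. A word $W$ with exactly $j$ letters $R$ satisfies

$$
\|W\|_{\rm row}\le(2\theta)^j\lambda^{r-j}/\sqrt s. \tag{3}
$$

For $W=R^r$ this follows from (1) and $\sqrt s\le2^r$. Every other word has the form $W=R^tLW'$ with $t\ge0$, and then

$$
\|W\|_{\rm row}\le\|R^tL\|_{\rm row}\|W'\|\le\theta^t\frac{\lambda}{\sqrt s}\cdot(2\theta)^{j-t}\lambda^{r-j-1}.
$$

Sum (3) over all words except $L^r$:

$$
\|B^r-L^r\|_{\rm row}\le\frac{(\lambda+2\theta)^r-\lambda^r}{\sqrt s}\le(e^{1/5}-1)\frac{\lambda^r}{\sqrt s}<\frac\Delta2. \tag{4}
$$

Let $V$ be a cluster of size $s$ and let $i\in V$. The row $(L^r)_i$ equals $\lambda^r/s$ on $V$ and vanishes elsewhere, so its norm is $2\Delta$.

- If $j\in V$, then $(L^r)_j=(L^r)_i$. By (4), $\|(B^r)_i-(B^r)_j\|_2<\Delta$.
- If $j\notin V$, then $(L^r)_j$ vanishes on $V$, so it is at distance at least $2\Delta$ from $(L^r)_i$. By (4), $\|(B^r)_i-(B^r)_j\|_2>\Delta$.

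So $V$ is one of the components that are output. ∎

**Graphs without loops.** If $A$ has zero diagonal, keep the same $L$. Then $R:=B-L=R_0-pI$, where $R_0$ satisfies the hypotheses of Lemma 2. Apply the lemma to $R_0$ with $18\sqrt{dr}$ in place of $\theta$. The binomial theorem gives

$$
\|R^tM\|_{\rm row}\le(18\sqrt{dr}+1)^t\|M\|_{\rm row}\le\theta^t\|M\|_{\rm row}.
$$

So (1) still holds, and the proofs of Theorems 1, 3 and 4 apply unchanged.

## 4. A single logarithm

Bound (2) loses a factor $\sqrt{\log n}$. We can recover it by quoting the following standard estimate [BvH, Corollary 3.12 and Remark 3.13]. There is an absolute constant $K$ such that every matrix as in Lemma 2 has operator norm at most $K(\sqrt d+\sqrt{\ln n})$ with probability at least $1-1/n$. This estimate is used only in this section.

**Theorem 3.** *There is an absolute constant $C$ such that, if $\lambda\ge Cr\sqrt d$, the conclusion of Theorem 1 holds with probability at least $1-3/n$.*

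*Proof.* For large $C$, the inequality $d\ge\lambda$ again gives $d\ge4r$. With probability at least $1-3/n$, (1) holds for $M=L$ and $M=I$, and $\|R\|\le\eta:=(2K+1)\sqrt d$. This value of $\eta$ also allows for the shift $-pI$ in the loopless case. Take $C$ large enough that $\lambda\ge20\max(\theta,r\eta)$.

The row norms of the words beginning with $R^tL$ sum to at most

$$
\theta^t\frac\lambda{\sqrt s}(\lambda+\eta)^{r-1-t}\le2\Delta\cdot20^{-t}e^{1/20}.
$$

One of these words is $L^r$, whose row norm is exactly $2\Delta$. The remaining word $R^r$ has row norm at most $(2\theta)^r/\sqrt s\le2\Delta/10$. Hence

$$
\|B^r-L^r\|_{\rm row}\le2\Delta\Big(\tfrac{20}{19}e^{1/20}-1+\tfrac1{10}\Big)<\frac\Delta2,
$$

and we finish as before. ∎

## 5. Vanilla SVD

Let $X$ be either $A$ or $B$, and let $P$ be the orthogonal projection onto its top $k$ eigenvectors. The rows of $XP$ are the projected columns of $X$. Thresholding $XP$ is Vu's algorithm SVD I when $X=A$, and the centered SVD algorithm of [MZ] when $X=B$.

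**Theorem 4.** *Suppose that every cluster has size at least $s_0$, where $(p-q)s_0\ge600\sqrt{dr}$. With probability at least $1-2/n$, thresholding $XP$ at $\Delta_0=(p-q)\sqrt{s_0}/2$ outputs exactly $V_1,\dots,V_k$.*

The proof combines Lemma 2 with the Neumann expansion of [EKYY, EBW, CTP] and an estimate from [Vu, MaZ].

*Proof.* Write $X=F+R$, where $F=L+qJ$ or $F=L$. Let $\Pi$ be the orthogonal projection onto the vectors that are constant on each cluster. Then $F=\Pi F$ and $\|\Pi\|_{\rm row}\le1/\sqrt{s_0}$. With $\theta=20\sqrt{dr}$, the matrix $F$ has rank $k$ and its nonzero eigenvalues are at least $(p-q)s_0\ge30\theta$.

Since $d\ge(p-q)s_0$, we have $d\ge4r$. So with probability at least $1-2/n$, (1) holds for $M=\Pi$ and $M=I$, and (2) follows. By Weyl's inequality, the top $k$ eigenvalues of $X$ exceed $4\theta$ and the others lie in $[-2\theta,2\theta]$.

We bound the two terms of

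$$
XP-F=RP-F(I-P).
$$

For the second term,

$$
\|F(I-P)\|_{\rm row}\le\|\Pi\|_{\rm row}\,\|(X-R)(I-P)\|\le4\theta/\sqrt{s_0}.
$$

For the first, let $H$ be the inverse of $X$ on the range of $P$, and zero on its orthogonal complement. Then $XH=P$ and $PH=H$. Also $\|H\|\le1/(4\theta)$, and so $\|FH\|=\|P-RH\|\le3/2$. Iterating the identity $P=FH+RPH$ gives

$$
RP=\sum_{t=1}^{r-1}(R^t\Pi)(FH)H^{t-1}+R^rPH^{r-1}.
$$

Since $r\ge2$, we have $4^{1-r}\le2^{-r}\le1/\sqrt{s_0}$. Therefore

$$
\|RP\|_{\rm row}\le\frac{3\theta}{2\sqrt{s_0}}\sum_{t\ge1}4^{1-t}+4^{1-r}\theta\le\frac{3\theta}{\sqrt{s_0}}.
$$

Thus $\|XP-F\|_{\rm row}\le7\theta/\sqrt{s_0}<\Delta_0/2$. Rows of $F$ agree within a cluster and are at distance at least $2\Delta_0$ across clusters. The theorem follows. ∎

**Uniformly random partitions.** Suppose each vertex chooses its cluster independently and uniformly, and that

$$
n\ge1200^2\,r\,k^2\,p(1-q)/(p-q)^2.
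$$

This is the inequality required in Theorem 4 for $s_0=n/(2k)$. It also implies $n/k\ge16r$. By the Chernoff bound, some cluster is smaller than $s_0$ with probability at most $ke^{-n/(8k)}\le1/n$. So both algorithms recover all clusters with probability at least $1-3/n$. This proves [MZ, Theorem 1.3] with $\log n$ in place of $\log^{14}n$. It also implies [MaZ, Theorem 1.1].

## 6. Why we estimate rows rather than entries

The proof in [MZ] bounds $\|R^tL\|_{\rm row}$ by $\sqrt n$ times the largest entry. For $t=2$ and constant $p,q$, Lemma 3.8 of its arXiv version asserts that, with high probability, all entries of $R^2L$ are $O(s^{3/2}\log^6n)$. This assertion is too strong.

Take $p=3/4$, $q=1/4$ and $s=\Theta(\sqrt n\log^7n)$, with a constant large enough to satisfy the hypotheses of [MZ]. For a vertex $a$ in a largest cluster $V$,

$$
2(R^2L)_{aa}=\sum_{\ell}R_{a\ell}^2+Y,\qquad Y=\sum_{j\in V\setminus\{a\}}\sum_\ell R_{a\ell}R_{\ell j}.
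$$

The first sum is always at least $n/16$. Each term of $Y$ is a product over two distinct edges, and different terms use different pairs of edges. The terms are therefore orthogonal, and $\mathbb EY^2\le ns=o(n^2)$. Hence $(R^2L)_{aa}\ge n/64$ with probability $1-o(1)$, whereas the asserted bound is $n^{3/4+o(1)}$.

One such entry contributes little to the norm of its row. The recovery theorem needs only the row bound, which Lemma 2 supplies directly.
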